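\documentclass[prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}

\def\SO{\mathsf{SO}}
\def\AN{\mathsf{AN}}
\def\fg{\mathfrak{g}}
\def\fd{\mathfrak{d}}
\def\fp{\mathfrak{p}}
\newcommand{\spn}[1]{[\![#1]\!]}

\begin{document}
\title{Independent collisions of relativistic particles with de Sitter momentum space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single free particle with de Sitter momentum space is known to have the kinematics of special relativity. We show that for many particles the deformation has a classical effect which no choice of variables or of interactions removes. We take the Noether charges given by the $\kappa$-Poincar\'e coproduct and ask whether collisions of disjoint pairs of particles can be independent of each other. A collision may depend on all the other particles, and may displace them, provided that it conserves the invariant mass and the impact parameter of neighbouring spectators. We derive an exact formula for the Poisson bracket of two such interactions. Pairs which are not interleaved in the coproduct can scatter independently. Arbitrary pairs cannot: for $N\geq266$ particles, no system of independent pair interactions tends, as $\kappa\to\infty$, to special relativistic scattering with non-zero momentum transfer.
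\end{abstract}
\maketitle

\section{Introduction}

Curved momentum space entered relativistic physics with the work of Snyder \cite{Snyder}. Its most studied form today is the one associated with the $\kappa$-Poincar\'e algebra \cite{LRNT,MR}, where momenta belong to the group $\AN(3)$, a half of de Sitter space \cite{KG02}. Arzano and Kowalski-Glikman \cite{AKG} constructed the phase space, the Noether charges and the finite Poincar\'e transformations of one free particle of this kind. They concluded that, in suitable variables, its kinematics is that of special relativity. They left open the case of many particles with charges composed by the coproduct, and asked whether the deformation has any physical effect at the classical level.

Multi-particle systems have since been studied extensively \cite{RL,GM,KGR,AKG22}, and it is understood that the deformation resides in the composition law (for a recent discussion see \cite{SMF}). The main difficulty is the spectator problem \cite{KG04,CCMM,AC}. The total momentum is an ordered product, so the conservation law for the first and third factors involves the second one, wherever that particle may be. This has been taken as a violation of the cluster property \cite{CCRR}. In the same vein Gubitosi and Heefer \cite{GH} showed, in $1+1$ dimensions, that interchanging two lines of a diagram without changing their momenta is incompatible with boosts and with momentum conservation.

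These arguments concern the momentum labels of the spectators, and they leave open the possibility that the effect is an artifact of the labels. The possibility is a serious one. The light-like $\kappa$-deformation also has a non-commutative composition law, and yet its particles can be reordered covariantly by changing their labels \cite{FM}. For the time-like deformation considered here Young and Zegers found covariant exchange maps in perturbation theory \cite{YZ1,YZ2}. The lack of a quasitriangular structure in four dimensions (see \cite{HM}) excludes one way of constructing interactions, by braiding, but it does not by itself exclude all others.\footnote{Other conflicts between quantum group symmetry and locality were found for spin chains in \cite{FNW} and for lattice gauge fields in \cite{Zak}. In quantum field theory the derivation of ordinary internal symmetry groups from locality is due to Doplicher and Roberts \cite{DR}.}

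In this paper we settle the question for classical particles. We allow the interaction of a pair to be an arbitrary invariant function of {\it all} the particles. We ask only that it conserve the two invariants, mass and impact parameter, of each pair of neighbouring spectators. We then show that such interactions cannot be mutually independent and have the correct special relativistic limit. We also determine exactly when two interactions are independent in the case in which each involves only the particles lying between the members of its pair. The arguments hold at finite $\kappa$ and in any open region of phase space, so it does not help to separate the collisions by large distances.

We work in five-dimensional Minkowski space with signature $(-++++)$. Momentum space is the part $P_0+P_4>0$ of the surface
\begin{equation}\label{dS}
-P_0^2+P_1^2+P_2^2+P_3^2+P_4^2=\kappa^2\, .
\end{equation}
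The subgroup $\AN(3)\subset\SO(4,1)$ acts simply transitively on it, and zero momentum is the point $o=(0,0,0,0,\kappa)$. Our particles are massive and spinless. A particle of mass $m$ has a four-momentum $p=(P_0,\mathbf P)$ with $p\cdot p=-m^2$ and $P_0>0$, and it carries the element $g\in\AN(3)$ defined by $g\,o=(p,\sqrt{\kappa^2+m^2})$.

In Section II we construct the phase space of $N$ particles, and in Section III we describe its symmetries and define pair interactions. Their brackets are computed in Section IV, and the results are derived in Section V. Three technical facts about spectators are proved in the Appendix.

\section{Many particles with curved momentum space}

Up to a sign and a total derivative, the kinetic term of the action in \cite{AKG} is the canonical one-form of $T^*\AN(3)$. The space of worldlines of one particle is therefore the cotangent bundle of its mass shell. The phase space $\Gamma$ of $N$ particles, with masses $m_1,\dots,m_N$, is the product of these bundles. It has dimension $6N$ and, as a symplectic manifold, it does not depend on $\kappa$.

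The deformation enters through the ten total charges, which we denote collectively by $Q$. We use the coproduct in the group theoretic form of \cite{MR,AKG22}. The total momentum is the product $g_1\cdots g_N$. The total Lorentz charges are linear in the positions, and they generate the transformations $g_a\to g_a'$ defined by
\begin{equation}\label{dress}
\Lambda_{a-1}\,g_a=g_a'\,\Lambda_a\, ,\qquad \Lambda_0=\Lambda\, ,
\end{equation}
where all the $\Lambda_a$ belong to the Lorentz group, the stabilizer of $o$.

It is convenient to replace the momenta by their partial products,\footnote{This is a Lorentzian version of the relation between products in $\AN$ groups and hyperbolic polygons used in \cite{KMT}.}
\begin{equation}
z_0=o\, ,\qquad z_a=g_1\cdots g_a\,o\, .
\end{equation}
These points are the vertices of a polygon in de Sitter space. Each $z_a$ lies in the future of $z_{a-1}$, with
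\begin{equation}\label{shell}
z_{a-1}\cdot z_a=\kappa\sqrt{\kappa^2+m_a^2}\, ,
\end{equation}
and every such polygon arises exactly once. The positions are encoded in a covector $\sum_{a=1}^N y_a\cdot dz_a$ with $y_a\cdot z_a=0$, taken modulo the differentials of the constraints (\ref{shell}).

\subsection{Hamiltonian analysis}

We identify $\fg=\mathfrak{so}(4,1)$ with the space of bivectors, and define its action and its invariant scalar product by
\begin{equation}
(y\wedge z)\,w=y\,(z\cdot w)-z\,(y\cdot w)\, ,\qquad (\zeta,y\wedge z)=y\cdot\zeta z\, .
\end{equation}
The stabilizer $\fg_z$ of a point $z$ has the orthogonal complement $\fg_z^\perp=\mathbb R^5\wedge z$. Let
\begin{equation}
W_a=\sum_{b=a}^N y_b\wedge z_b\, .
\end{equation}
With the convention that a function $F$ generates the flow $\dot\phi=\{F,\phi\}$, the function $(\zeta,W_a)$ generates the action of $\zeta$ on all $(z_b,y_b)$ with $b\geq a$. The gauge transformation generated by the $a$-th constraint (\ref{shell}) changes only $W_a$, by a multiple of
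\begin{equation}
\omega_a=\frac{1}{\kappa^2}\,z_a\wedge z_{a-1}\, .
\end{equation}
To particle $a$ we can thus attach the gauge invariant {\it edge}
\begin{equation}
u_a=(z_{a-1},\,z_a,\,W_a\bmod\omega_a)\, ,
\end{equation}
which ranges over a manifold of dimension 16. An edge has two {\it ends}, $(z,W_a\bmod\fg_z^\perp)$ with $z=z_{a-1}$ or $z=z_a$, and these belong to a manifold $\cal Z$ of dimension 10. Because $W_a-W_{a+1}=y_a\wedge z_a$, consecutive edges share an end $Z_a$. In this way $\Gamma$ becomes the space of chains of $N$ edges whose outer ends have the form
\begin{equation}
Z_0=(o,\,W_1\bmod\fg_o^\perp)\, ,\qquad Z_N=(z_N,0)\, .
\end{equation}

The group $D=\SO_0(4,1)\ltimes\fg$ acts transitively on edges and on ends. An element $x=(\zeta,c)$ of its Lie algebra $\fd$ acts by
\begin{equation}
\delta z=\zeta z\, ,\qquad \delta W=[\zeta,W]+c\, .
\end{equation}
The algebra $\fd$ has dimension 20. Its commutator and its invariant non-degenerate scalar product are
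\begin{equation}
[x,x']=\big([\zeta,\zeta'],\,[\zeta,c']+[c,\zeta']\big)\, ,\qquad \langle x,x'\rangle=(\zeta,c')+(c,\zeta')\, .
\end{equation}
The stabilizer of the end $(z,0)$ is given by $\zeta\in\fg_z$, $c\in\fg_z^\perp$. Hence the stabilizer of any end is a Poincar\'e algebra, equal to its own orthogonal complement in $\fd$. The algebra $\fd$ is the Drinfeld double of the $\kappa$-deformation (cf.\ \cite{Stachura}), although we will not need this fact.

For a function $\phi(u_a)$ we define the gradient $v=(\xi,\lambda)\in\fd$ by requiring that the derivative of $\phi$ along $x$ be $\partial^{(a)}_x\phi=\langle v,x\rangle$. Let $\phi'(u_b)$ have the gradient $(\xi',\lambda')$. If $a<b$, the vertices $z_{a-1},z_a$ Poisson commute with $u_b$, while $W_a$ rotates $u_b$ as a whole. Therefore
\begin{equation}\label{basic}
\{\phi(u_a),\phi'(u_b)\}=(\xi,\lambda')\, ,\qquad a<b\, .
\end{equation}

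\section{Symmetries, Noether charges and pair interactions}

It follows from (\ref{dress}) that a finite Lorentz transformation of the whole system is simply
\begin{equation}
(z_a,y_a)\to(\Lambda z_a,\Lambda y_a)\, .
\end{equation}
Its charges are $(\zeta,W_1)$ with $\zeta\in\fg_o$. Translations are generated by functions of $z_N$. They change only $y_N$, and so they add the same element of $\fg_{z_N}^\perp$ to all the $W_a$. To give $Q$ is thus the same as to give the two outer ends $Z_0$ and $Z_N$. We denote the stabilizers of these ends by $\fp_0$ and $\fp_\infty$.

Let us now regard a {\it run} of consecutive particles $i,\dots,j$ as a system with its own coproduct charges. Its vertices are $h^{-1}z_a$, where $h=g_1\cdots g_{i-1}$. A variation of $g_i,\dots,g_j$ affects the later vertices only through $z_j$, so the covectors of the run are $h^{-1}y_a$, except for the last one. Translation invariance removes that last covector. Lorentz invariance makes it irrelevant which element of $\SO_0(4,1)$ is used to bring $z_{i-1}$ to $o$. The invariants of the run are therefore the $\SO_0(4,1)$-invariant functions of $z_{i-1},\dots,z_j$ and $y_i,\dots,y_{j-1}$, that is, the $D$-invariant functions of $u_i,\dots,u_j$. Their flows fix $Q$ and all the edges outside the run.

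Two neighbours $a,a+1$ have the two invariants
\begin{equation}\label{sb}
s_a=z_{a-1}\cdot z_{a+1}\, ,\qquad b_a^2=y_a^\perp\cdot y_a^\perp\, ,
\end{equation}
where $y_a^\perp$ is the part of $y_a$ orthogonal to $z_{a-1},z_a,z_{a+1}$. The first equals $\kappa\sqrt{\kappa^2+M^2}$, with $M$ the invariant mass of the pair, and $b_a$ is the impact parameter. The word ``neighbours'' always refers to the order in the coproduct, and not to distance in space.

A collision is a canonical map from incoming to outgoing worldlines. If it depends smoothly on a coupling constant, and is the identity at zero coupling, its first order term is locally the flow of a function $F$. We call a smooth function $F$ on an open subset of $\Gamma$ an {\it interaction of the pair} $(i,j)$, $i<j$, if
\begin{eqnarray}
&&\{F,Q\}=0\, ,\label{I1}\\
&&\{F,s_a\}=\{F,b_a^2\}=0\quad\mbox{whenever}\quad \{a,a+1\}\cap\{i,j\}=\emptyset\, .\label{I2}
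\end{eqnarray}
The second condition says that $F$ does not interfere with the ordinary $\kappa$-Poincar\'e invariant collisions of neighbouring spectators. It allows $F$ to depend on the spectators and to change their momenta and positions.

We call interactions $F,F'$ of two disjoint pairs {\it independent} if their flows commute, so that it does not matter which collision happens first. This means that
\begin{equation}\label{I3}
\{F,F'\}\ \mbox{is locally constant}\, .
\end{equation}
In special relativity Poincar\'e invariant two-body functions satisfy (\ref{I1})--(\ref{I3}) automatically.

\section{Poisson brackets of pair interactions}

Let us call a set of particles {\it spaced} if their labels lie between $3$ and $N-2$ and differ from each other by at least $3$. The remaining particles then form runs of length at least two. In the Appendix we exhibit an open dense set of {\it regular} points of $\Gamma$, near each of which the following facts hold.
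\begin{itemize}
\item[(A1)] No non-zero element of $\fd$ fixes two consecutive edges.
\item[(A2)] The charges $Q$ and the edges of a spaced set of particles can be varied independently, i.e., the map from $\Gamma$ to these data is a submersion.
\item[(A3)] An interaction of a spaced pair $(i,j)$ has the form $F=f(Q,u_i,u_j)$.
\end{itemize}
In this section all interacting particles form a spaced set and we stay near a regular point.

Let $v_i=(\xi_i,\lambda_i)$ and $v_j=(\xi_j,\lambda_j)$ be the gradients of $f$ with respect to the two edges. The dependence on $Q$ defines $\xi_0\in\fg_o$ and $\lambda_\infty\in\fg_{z_N}^\perp$: at fixed $u_i,u_j$, and with $\delta z_N=\zeta z_N$,
\begin{equation}
\delta f=(\xi_0,\delta W_1)+(\lambda_\infty,\zeta)\, .
\end{equation}
We complete these to elements $v_0=(\xi_0,\lambda_0)$ and $v_\infty=(\xi_\infty,\lambda_\infty)$ of $\fd$ by imposing
\begin{equation}\label{sum}
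v_0+v_i+v_j+v_\infty=0\, .
\end{equation}
Translation invariance of $F$ now reads $(\xi_\infty,c)=0$ for all $c\in\fg_{z_N}^\perp$. Lorentz invariance reads $(\lambda_0+[\xi_0,W_1],\zeta)=0$ for all $\zeta\in\fg_o$. These are the statements
\begin{equation}\label{ends}
v_\infty\in\fp_\infty\, ,\qquad v_0\in\fp_0\, .
\end{equation}

Take a spectator $b$ and a function $\phi'(u_b)$ with gradient $v'=(\xi',\lambda')$. The reasoning which led to (\ref{basic}) applies also to the charges, if we order the labels as $0<i<j<\infty$. Using (\ref{sum}) we find
\begin{equation}\label{rigid}
\{F,\phi'(u_b)\}=\sum_{a<b}(\xi_a,\lambda')-\sum_{a>b}(\xi',\lambda_a)=\Big\langle\sum_{a<b}v_a\, ,\,v'\Big\rangle\, ,
\end{equation}
where $a$ runs over $0,i,j,\infty$. The flow of $F$ therefore moves each run of spectators rigidly. The run before $i$ is moved by $v_0$, the run after $j$ by $-v_\infty$, and the run in between by
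\begin{equation}\label{tau}
\tau=v_0+v_i=-v_j-v_\infty\, .
\end{equation}
We call $\tau$ the {\it transfer}. In special relativity it reduces to the momentum and angular momentum exchanged by the pair.

Let $F'$ be an interaction of another pair $(k,l)$, with $i<k$. Since $F$ conserves $Q$, the bracket $\{F,F'\}$ is the sum of the two terms (\ref{rigid}) with $b=k$ and $b=l$. By (\ref{sum}) and (\ref{ends}) we have $-\langle v_\infty,v_k'+v_l'\rangle=\langle v_\infty,v_0'\rangle$, and we obtain
\begin{equation}\label{master}
\{F,F'\}=\langle v_\infty,v_0'\rangle-
\begin{cases}
0\, , & i<j<k<l\quad\mbox{(separated)},\\
\langle v_j,v_k'\rangle\, , & i<k<j<l\quad\mbox{(interleaved)},\\
\langle v_j,v_k'+v_l'\rangle\, , & i<k<l<j\quad\mbox{(nested)}.
\end{cases}
\end{equation}
This formula is exact in $\kappa$. It is analogous to Goldman's bracket \cite{Goldman}, in which each crossing of two curves contributes an invariant scalar product.

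\section{Independent collisions}

By (A2) we can fix $Q$ and let the edges of the interacting particles range over a product of small neighbourhoods. For a vector valued function $v$ on this product we write $\spn v$ for the linear span of the differences of its values. This space contains all the derivatives of $v$. In (\ref{master}) the unprimed and primed gradients depend on separate variables. Consequently, if $F$ and $F'$ are independent, the right hand side vanishes when both sets of gradients are replaced by differences of their values.

We will also use the commutation rule $[\partial^{(i)}_x,\partial^{(i)}_{x'}]=-\partial^{(i)}_{[x,x']}$ of a left action. Together with the invariance of the scalar product it gives
\begin{equation}\label{comm}
[\partial^{(i)}_x,\partial^{(i)}_{x'}]\,f=\langle[x,v_i],x'\rangle\, .
\end{equation}

\subsection{Confined interactions}

We begin with interactions which are invariants of the run $i,\dots,j$, and which we call {\it confined}. The flow of such an interaction fixes the edges outside the run, so (A1) and (\ref{rigid}) give $v_0=v_\infty=0$. Then $f$ does not depend on $Q$, and $v_j=-v_i$. Equation (\ref{master}) gives zero for separated and nested pairs, while for interleaved pairs
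\begin{equation}\label{conf}
\{F,F'\}=\langle v_i,v_k'\rangle\, .
\end{equation}

Since $\partial^{(i)}_x+\partial^{(j)}_x$ annihilates $f$, eq.\ (\ref{comm}) shows that it maps $v_i$ to $[x,v_i]$. Thus $V=\spn{v_i}$ contains $[x,v_i]$ for all $x\in\fd$ and for all values of $v_i$. It follows that $V$ is an ideal of $\fd$, and that $v_i$ is central modulo $V$.

Because $\fg$ is simple, $\fd$ has only three ideals: $0$, the abelian ideal $\mathfrak c=\{(0,c)\}$, and $\fd$. Indeed, if an ideal contains an element with $\zeta\neq0$, its commutators with $\mathfrak c$ generate all of $\mathfrak c$, and the image of the ideal in $\fd/\mathfrak c=\fg$ must be all of $\fg$. An ideal contained in $\mathfrak c$ is $0$ or $\mathfrak c$. None of the three quotients has a centre, so $v_i$ itself lies in $V$. If $V=0$ then $F$ is constant, and if $V=\mathfrak c$ then $F$ does not depend on $W_i,W_j$. Independence requires $V$ to be orthogonal to the corresponding ideal $V'$ of $F'$. This happens only if one of them is zero or both equal $\mathfrak c$, and in these cases (\ref{conf}) does vanish. We have shown the following.

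\begin{quote}
{\bf Result 1.} {\em Let $i<k<j<l$ be spaced, and let $\kappa$ be finite. Confined interactions of $(i,j)$ and $(k,l)$ are independent near a regular point if and only if one of them is constant there, or both depend on momenta alone. In particular, if one of them changes any momentum, the other is trivial.}
\end{quote}

\subsection{General interactions}

We now allow arbitrary dependence on all the particles. The total charges can then serve as a reference frame, and the argument with ideals no longer applies. We also need to exclude functions which satisfy (\ref{I1}) and (\ref{I2}) without describing any exchange between $i$ and $j$, such as the mass of the run $1,\dots,i$. Let us say that an interaction is {\it full} at a regular point if, however small the neighbourhoods,
\begin{equation}\label{full}
\spn\tau+\fp_0=\spn\tau+\fp_\infty=\fd\, .
\end{equation}
In other words the variations of the transfer span the ten-dimensional tangent spaces of $\cal Z$ at $Z_0$ and at $Z_N$. A confined interaction which changes a momentum is full, because for it $\spn\tau=\fd$. We will see in the next subsection that fullness also follows from the special relativistic limit.

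Let $N\geq266$. We consider eleven groups of particles, $n=0,\dots,10$, the $n$-th of which consists of the particles $24n+3r$ with $r=1,\dots,8$. In each group we form four pairs, given in terms of $r$ by
\begin{equation}\label{pattern}
\pi_1=(1,5)\, ,\qquad\pi_2=(2,7)\, ,\qquad\pi_3=(3,6)\, ,\qquad\pi_4=(4,8)\, .
\end{equation}
This gives 44 disjoint pairs. Suppose that they have mutually independent interactions, all full at one regular point. We will reach a contradiction in four steps.

The first step removes the term $\langle v_\infty,v_0'\rangle$ from (\ref{master}). Let ${\cal A}_n\subset\fp_0$ be the sum of the spaces $\spn{v_0}$ over the four pairs of the $n$-th group, and let ${\cal A}_n'$ be the sum of their spaces $\spn{v_\infty}$. Pairs from different groups are separated, so ${\cal A}_m'\perp{\cal A}_n$ for $m<n$. Suppose that for every $n$ there were $a_n\in{\cal A}_n$ and $a_n'\in{\cal A}_n'$ with $\langle a_n',a_n\rangle\neq0$. The matrix $\langle a_m',a_n\rangle$ would be triangular and invertible, and the ten-dimensional space $\fp_0$ would contain eleven independent vectors. Hence in some group
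\begin{equation}\label{good}
{\cal A}_n'\perp{\cal A}_n\, .
\end{equation}
From now on we use only this group.

In the second step we identify the spaces spanned by the gradients. For the pair $\pi_r=(i,j)$ put $B_r=\spn{v_i}$ and $C_r=\spn{v_j}$. From (\ref{ends}), (\ref{tau}) and (\ref{full}) we get
\begin{equation}\label{BC}
B_r+\fp_0=C_r+\fp_\infty=\fd\, ,
\end{equation}
so each of these spaces has dimension at least 10. The pairs $\pi_3$ and $\pi_4$ are interleaved with $\pi_1$, and $\pi_4$ is also interleaved with $\pi_2$ and $\pi_3$. Equations (\ref{master}) and (\ref{good}) then give
\begin{equation}
C_1\perp B_3\, ,\qquad C_1\perp B_4\, ,\qquad C_2\perp B_4\, ,\qquad C_3\perp B_4\, .
\end{equation}
Since $\dim\fd=20$, the two spaces in each relation are orthogonal complements of each other. Thus $B_3=B_4$ and $C_2=C_3=B_3^\perp$. From here on $i,j,f,v_a$ refer to $\pi_3$, and we put
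\begin{equation}
E=\spn{v_i+v_j}=\spn{v_0+v_\infty}\, .
\end{equation}
The pair $\pi_3$ is nested in $\pi_2$, so $C_2\perp E$. Now $C_3\subset B_3+E$, and both $B_3$ and $E$ are orthogonal to $C_3=C_2$. Hence $C_3$ is orthogonal to itself, and we conclude that
\begin{equation}\label{lagr}
I\equiv B_3=C_3=I^\perp\, ,\qquad E\subset I\, ,\qquad I\cap\fp_0=I\cap\fp_\infty=0\, ,
\end{equation}
where the last relations follow from (\ref{BC}) by counting dimensions.

The third step bounds $\dim E$ from above. Put $A=\spn{v_0}\subset\fp_0$ and $A'=\spn{v_\infty}\subset\fp_\infty$, so that $E\subset A+A'$. Since $E\cap\fp_0=0$ we have $\dim A'\geq\dim E$. Since $E\cap\fp_\infty=0$ we have $\dim(A+\fp_\infty)\geq10+\dim E$. By (\ref{good}), $A'$ is orthogonal to $A+\fp_\infty$, and so $\dim A'\leq10-\dim E$. Therefore
\begin{equation}\label{five}
\dim E\leq5\, .
\end{equation}

The last step bounds $\dim E$ from below. If $x\in I$, then $\partial_x^{(i)}f=\langle v_i,x\rangle$ is constant, because $x\perp B_3$. Differentiating this constant with respect to $u_j$ gives $\partial^{(i)}_xv_j=0$. Differentiating it with respect to $u_i$ and using (\ref{comm}) gives $\partial^{(i)}_xv_i=[x,v_i]$. Thus $[x,v_i]$ is a derivative of $v_i+v_j$, and
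\begin{equation}\label{derived}
[I,I]\subset E\subset I\, .
\end{equation}
In particular $I$ is a subalgebra, and so is its image $\mathfrak h$ in $\fg$. Since $I+\fp_0=\fd$, the vectors $\zeta o$ with $\zeta\in\mathfrak h$ fill the four-dimensional space $o^\perp$.

It follows that $\mathfrak h$ contains a matrix which is not nilpotent. Otherwise, by Engel's theorem, $\mathfrak h$ would annihilate a vector $w\neq0$. If $w$ were parallel to $o$ we would have $\mathfrak h\,o=0$. If it were not, $\mathfrak h\,o$ would be orthogonal to both $o$ and $w$, and would have dimension at most three.

Take $x=(\zeta,c)\in I$ with $\zeta$ not nilpotent. The complex eigenvalues of $\zeta$ are $0,\pm\alpha,\pm\beta$, with $\alpha,\beta$ not both zero. Those of ${\rm ad}\,\zeta$ on $\fg$ are
\begin{equation}
0\, ,\quad0\, ,\quad\pm\alpha\, ,\quad\pm\beta\, ,\quad\pm(\alpha+\beta)\, ,\quad\pm(\alpha-\beta)\, ,
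\end{equation}
and at least six of them are non-zero. On $\fd$ the operator ${\rm ad}\,x$ is block triangular, with ${\rm ad}\,\zeta$ twice on the diagonal. It therefore has at least twelve non-zero eigenvalues, counted with multiplicity. Since $I=I^\perp$, the representation on $\fd/I$ is dual to that on $I$, and exactly half of these eigenvalues occur on $I$. Thus $\dim[x,I]\geq6$, in contradiction with (\ref{five}) and (\ref{derived}).

\begin{quote}
{\bf Result 2.} {\em Let $N\geq266$, and let $\kappa$ be finite. The 44 pairs (\ref{pattern}) cannot have mutually independent interactions which are all full at a regular point.}
\end{quote}

\subsection{The special relativistic limit}

Let us fix the masses and treat $1/\kappa$ as a parameter. We describe a vertex by its first four components $P$, so that $P_4/\kappa=\sqrt{1-P\cdot P/\kappa^2}$. In $\fg$ we use the basis
\begin{equation}
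\ell_{\mu\nu}=\hat e_\mu\wedge\hat e_\nu\, ,\qquad t_\mu=\frac1\kappa\,\hat e_\mu\wedge\hat e_4\, ,\qquad [t_\mu,t_\nu]=-\frac{1}{\kappa^2}\,\ell_{\mu\nu}\, ,
\end{equation}
where the $\hat e$'s are the coordinate vectors of $\mathbb R^5$. We expand $\zeta$ in this basis, but describe $W$ and $c$ by their scalar products with it. As coordinates on $\cal Z$ we take $P$ and
\begin{equation}
L_{\mu\nu}=(W,\ell_{\mu\nu})-\frac{\kappa}{P_4}\big[(W,t_\mu)P_\nu-(W,t_\nu)P_\mu\big]\, .
\end{equation}
The generator $t_\mu$ displaces $P$ by $(P_4/\kappa)\,\hat e_\mu$. The gauge direction $\kappa^2\omega_a$ has a non-zero limit, since $(\kappa^2\omega_a,t_\mu)\to p_{a\mu}$. With these choices the edges, the ends and the action of $\fd$ on them are smooth in $1/\kappa$ down to $1/\kappa=0$.

In the limit $(W_a,t_\mu)$ is the position $x_{a\mu}$ of particle $a$, and $y_a=x_a-x_{a+1}$ for $a<N$. With $J_b=x_b\wedge p_b$, the ends become
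\begin{equation}
Z_a=(P,L)=\Big(\sum_{b\leq a}p_b\, ,\ \sum_{b>a}J_b\Big)\, .
\end{equation}
The elements of $\fd$ with $\zeta$ in the span of the $t_\mu$ and with $(c,t_\mu)=0$ become constant shifts of $(P,L)$, which leave the worldlines untouched. A Poincar\'e invariant two-body function $h_{ij}$ has as its transfer the shift
\begin{equation}\label{srt}
\tau=(\dot p_i,\,-\dot J_i)\, .
\end{equation}

We first construct deformations of such functions. For $i<j$ let
\begin{equation}\label{sigma}
\sigma_{ij}=\kappa^2(\omega_i,\omega_j)\, ,\qquad \beta_{ij}=r^\perp\cdot r^\perp\, ,\qquad r=\frac{1}{\kappa^2}(W_i-W_j)\,z_i\, ,
\end{equation}
where $r^\perp$ is the part of $r$ orthogonal to $\omega_iz_i$ and $\omega_jz_i$. Both $\sigma_{ij}$ and $\beta_{ij}$ are gauge invariant and $D$-invariant functions of $u_i,u_j$. As $\kappa\to\infty$ the vectors $\omega_iz_i$, $\omega_jz_i$ and $r$ tend to $p_i$, $p_j$ and $x_i-x_j$. For non-parallel momenta, $\sigma_{ij}$ and $\beta_{ij}$ therefore tend to the two special relativistic invariants of the pair, $p_i\cdot p_j$ and the squared impact parameter. Any smooth function $h(\sigma_{ij},\beta_{ij})$ is an invariant of the run $i,\dots,j$. It satisfies (\ref{I2}), because the flows of the spectators' $s_a$ and $b_a^2$ fix $u_i$ and $u_j$. If $(k,l)$ is nested in $(i,j)$ or separated from it, the flow of a function of $\sigma_{kl},\beta_{kl}$ also fixes $u_i$ and $u_j$, so the two interactions are independent. No spacing is needed for this construction.

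Next we show that every deformation of a non-trivial interaction is full. Consider a spaced pair, and let $\dot p_i=\{h_{ij},p_i\}\neq0$ on an open set $\Omega$. Suppose that interactions $F^\kappa$ of this pair converge to $h_{ij}$, with all derivatives, on compact subsets of $\Omega$. Choose a point $\gamma\in\Omega$ at which the limiting worldlines of any two neighbours are skew. A Poincar\'e generator which preserves two skew time-like lines fixes the feet of their common perpendicular and three independent directions, and so it vanishes. This gives (A1) at $1/\kappa=0$. It also shows that the ten charges of two such particles are independent, which gives (A2).

By (A1), the map from $\fd$ to the velocities of two consecutive edges between $i$ and $j$ has a left inverse, smooth in the point and in $1/\kappa$ near $(\gamma,0)$. Applied to the flow of $F^\kappa$, it defines a function $\tau^\kappa$ which equals the transfer at regular points and converges to (\ref{srt}) with all derivatives. Likewise, since $Q$ is a submersion there, we can choose vector fields, smooth in $1/\kappa$, which span the tangent spaces of its level sets.

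Consider the derivatives of (\ref{srt}) at $\gamma$, of all positive orders, along these fields. By (A2) we may apply a small Poincar\'e transformation to the particles $i,j$ while keeping $Q$ fixed. The span of the derivatives thus contains a Poincar\'e invariant space of variations $(\delta p,\delta J)$. Since $\dot p_i\neq0$, this space contains an element with $\delta p\neq0$. Lorentz generators then produce every $\delta p$, and translations produce every $\delta J$. Hence ten of the derivatives form a basis of the shifts, and so of the tangent spaces at $Z_0$ and $Z_N$. This is an open condition. For large $\kappa$, therefore, $F^\kappa$ is full at every regular point of a fixed neighbourhood of $\gamma$.

The same $\gamma$ serves for all 44 pairs, and regular points are dense for each $\kappa$. Combining this with Result 2 we arrive at our main conclusion.

\begin{quote}
{\bf Result 3.} {\em Let disjoint pairs of particles be given smooth special relativistic interactions $h_{ij}$, functions of $p_i\cdot p_j$ and of the squared impact parameter. Let $\Omega$ be a non-empty open region of phase space in which $p_i$ and $p_j$ are not parallel and $\{h_{ij},p_i\}\neq0$ for each pair.

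If no two pairs are interleaved, the $h_{ij}$ are, on compact subsets of $\Omega$, limits of mutually independent $\kappa$-Poincar\'e invariant interactions.

If $N\geq266$ and the pairs include the 44 pairs (\ref{pattern}), there is no sequence $\kappa\to\infty$ for which functions obeying (\ref{I1})--(\ref{I3}) converge to the $h_{ij}$ in $C^\infty(\Omega)$.}
\end{quote}

\section{Discussion}

Let us return to the question raised in \cite{AKG}. Suppose that Alice makes two particles collide, and that Bob, far away, does the same with two others. In special relativity the order of such experiments is irrelevant, whichever pairs are chosen. With coproduct charges and sufficiently many particles, Result 3 says that
\begin{center}
{\em some collision must affect another collision, or the invariants of a pair of spectators.}
\end{center}
Conditions (\ref{I1})--(\ref{I3}) involve only Poisson brackets of charges, invariants and interactions. The conclusion is therefore unaffected by a change of basis in the algebra, by canonical transformations, and by the choice of spacetime coordinates which removes the deformation for one particle.

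The interactions (\ref{sigma}) show what the effect looks like. Let $i<k<j<l$ and $F=h(\sigma_{ij},\beta_{ij})$. Then $\xi_i=q\wedge z_i/\kappa^2$, where $q=2\,(\partial h/\partial\beta_{ij})\,r^\perp=\dot z_i$ is the rate of momentum transfer in Alice's collision. The flow rotates $\omega_k$ by $\xi_i$ and fixes $\omega_l$, so Bob's invariant changes at the rate
\begin{equation}
\dot\sigma_{kl}=\kappa^2([\xi_i,\omega_k],\omega_l)=q\cdot[\omega_k,\omega_l]\,z_i\, .
\end{equation}
Bringing $z_i$ to $o$ and writing $R_a=p_{i+1}+\dots+p_{a-1}$, we find to leading order
\begin{equation}
\dot\sigma_{kl}\simeq\frac1{\kappa^2}\Big[(q\cdot p_k)(R_k\cdot p_l)-(q\cdot p_l)(R_l\cdot p_k)+(p_k\cdot p_l)\;q\cdot(R_l-R_k)\Big]\, .
\end{equation}
The distance between Alice and Bob does not appear. The coefficient belongs to this particular choice of interactions; what we have proved in general is that no choice eliminates all such effects. Their origin is the curvature of momentum space. Momentum exchanged across a spectator displaces its edge by an isometry. In flat momentum space these displacements can be taken from the abelian ideal of translations, whereas $\mathfrak{so}(4,1)$ has no such ideal.

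Our analysis is classical and concerns elastic collisions of massive spinless particles. We do not claim that the number 266 is optimal. Within this setting the results show what a theory with independent collisions has to give up. It can forbid interleaved pairs to scatter, in line with the selection rule of \cite{GH}, and then the order in the coproduct becomes an observable property of the particles. It can abandon the total charges in (\ref{I1}) and deform each collision separately, as proposed in \cite{CCRR}. Or it can abandon (\ref{I2}) and let the invariants of two neighbours be redefined by the presence of other particles, as a non-trivial coassociator does \cite{YZ2}. In the last case the coproduct no longer describes the subsystems. The charges of the whole system and of its parts cannot all be those of the $\kappa$-Poincar\'e Hopf algebra if arbitrary pairs are to scatter independently.

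\appendix*
\section{Runs of spectators}

Here we prove (A1)--(A3). Take three consecutive edges and relabel their vertices $z_0,\dots,z_3$. The span of two or more of these vertices contains a time-like vector, so its orthogonal complement is Euclidean. Let $n_1$ be the part of $z_3$ orthogonal to $z_0,z_1,z_2$, and let $n_2$ be the part of $z_0$ orthogonal to $z_1,z_2,z_3$. We call a point of $\Gamma$ regular if, for every such triple, the four vertices are linearly independent and
\begin{equation}\label{reg}
n_1\cdot n_2\neq0\, ,\qquad y_1\cdot\nu\neq0\, ,\qquad y_2\cdot\nu\neq0\, ,
\end{equation}
where $\nu$ is the unit normal to their span.

Let $\cal G$ be the Gram matrix of the four vertices and $\Delta$ its determinant. The only non-constant entries of $\cal G$ are $s_1=z_0\cdot z_2$, $s_2=z_1\cdot z_3$ and $s=z_0\cdot z_3$, and these are independent functions where $\Delta\neq0$. If $\Delta_{012}$ is the Gram determinant of the first three vertices, then
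\begin{equation}\label{gram}
n_1\cdot n_1=\frac{\Delta}{\Delta_{012}}\, ,\qquad n_1\cdot n_2=\frac{({\cal G}^{-1})_{03}}{({\cal G}^{-1})_{00}({\cal G}^{-1})_{33}}\, ,\qquad\frac{\partial\Delta}{\partial s}=2\Delta\,({\cal G}^{-1})_{03}\, .
\end{equation}
The first condition in (\ref{reg}) thus means $\partial\Delta/\partial s\neq0$. It holds generically, because $\Delta$ is quadratic in $s$ with leading coefficient $(z_1\cdot z_2)^2-\kappa^4>0$. All our conditions are the non-vanishing of analytic functions which are not identically zero, and $\Gamma$ is connected. Hence the regular points form an open dense set. From now on we work at such a point.

Suppose that $(\zeta,c)$ fixes the two edges with vertices $z_0,z_1,z_2$. Then $\zeta$ annihilates these vertices and fixes $W_1-W_2=y_1\wedge z_1$ modulo $\omega_1,\omega_2$. The vector $\zeta y_1$ therefore lies in the span of the three vertices. By antisymmetry it is also orthogonal to them, so it vanishes. An antisymmetric $5\times5$ matrix which annihilates four independent vectors is zero. Finally $c$ must be proportional to both $\omega_1$ and $\omega_2$, so $c=0$. This proves (A1).

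Next we show that the outer ends of a chain of two edges can be varied freely. The vertices $z_0,z_2$ can, because the conditions (\ref{dS}) and (\ref{shell}) on $z_1$ have the independent gradients $z_1,z_0,z_2$. Now fix $z_0,z_2$ and let $S$ be their three-dimensional orthogonal complement, so that
\begin{equation}
\fg=(\fg_{z_0}^\perp+\fg_{z_2}^\perp)\oplus\Lambda^2S\, .
\end{equation}
A common shift of $W_1$ and $W_2$ produces every variation of the two ends in which their components along $\Lambda^2S$ change equally. The difference of these components is $y_1^S\wedge z_1^S$, where the superscript denotes projection on $S$. It is non-zero at a regular point. By rotating $S$ and rescaling $y_1$ we can vary it in all three directions.

The same freedom holds for a longer run. We move all the edges but the first two rigidly, so as to produce the desired variation of the far end, and then adjust the first two. In a spaced set every gap is a run of at least two edges, which can absorb any variation of the data adjacent to it. This proves (A2).

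For a run $\rho$ of $n\geq2$ edges let $K_\rho$ be the space of tangent vectors to $\Gamma$ which fix $Q$ and all the edges outside $\rho$. Chains of $n$ edges form a manifold of dimension $10+6n$, and fixing both ends imposes 20 independent conditions. Therefore
\begin{equation}\label{dimK}
\dim K_\rho=6n-10\, .
\end{equation}
The tangent space to a fibre of the submersion onto $(Q,u_i,u_j)$ is the sum of the $K_\rho$ over the three runs of spectators. To prove (A3) it suffices to show that $dF$ annihilates $K_\rho$ whenever $F$ commutes with the invariants (\ref{sb}) of all neighbours in $\rho$.

For $n=2$ the functions $s_1$ and $b_1^2$ are independent, so their Hamiltonian vector fields span $K_\rho$.

For $n=3$ the Jacobi identity shows that $F$ commutes with the following eight functions, whose Hamiltonian vector fields all lie in $K_\rho$:
\begin{equation}
\begin{split}
&s_1\, ,\qquad s_2\, ,\qquad\{y_1\cdot n_1,s_2\}=n_1\cdot n_1\, ,\\
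&\tfrac12\{b_1^2,s_2\}=y_1\cdot n_1\, ,\qquad\tfrac12\{b_2^2,s_1\}=y_2\cdot n_2\, ,\qquad\{y_1\cdot n_1,\,y_2\cdot n_2\}\, ,\qquad b_1^2\, ,\qquad b_2^2\, .
\end{split}
\end{equation}
Those in the first line depend only on the vertices, and they are independent by (\ref{gram}). It remains to check that the five in the second line have independent derivatives with respect to the $y$'s. These derivatives are variations of the vertices. For the first three functions they are the vector fields $X$, given by $\delta z_1=n_1$, $Y$, given by $\delta z_2=n_2$, and $[X,Y]$. The one-form $\theta=z_2\cdot dz_1$ annihilates $X$ and $Y$, while
\begin{equation}
\theta([X,Y])=-d\theta(X,Y)=n_1\cdot n_2\neq0\, .
\end{equation}
These three fields are thus independent, and all of them keep $z_1$ and $z_2$ in the hyperplane $\nu^\perp$. The last two functions give $\delta z_1=2y_1^\perp$ and $\delta z_2=2y_2^\perp$, which by (\ref{reg}) move $z_1$ and $z_2$, respectively, out of that hyperplane. So the eight functions are independent, and their vector fields span the eight-dimensional space $K_\rho$.

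For $n>3$ let $\rho'$ consist of the first $n-1$ edges of $\rho$, and $\rho''$ of the last three. The intersection $K_{\rho'}\cap K_{\rho''}=K_{\rho'\cap\rho''}$ has dimension two. By (\ref{dimK}) the sum $K_{\rho'}+K_{\rho''}$ has dimension $(6n-16)+8-2=6n-10$, and so it equals $K_\rho$. Induction on $n$ completes the proof of (A3).

\begin{thebibliography}{99}
\bibitem{Snyder} H.~S.~Snyder, Phys.\ Rev.\ {\bf 71}, 38 (1947).
\bibitem{LRNT} J.~Lukierski, H.~Ruegg, A.~Nowicki and V.~N.~Tolstoy, Phys.\ Lett.\ B {\bf 264}, 331 (1991).
\bibitem{MR} S.~Majid and H.~Ruegg, Phys.\ Lett.\ B {\bf 334}, 348 (1994), arXiv:hep-th/9405107.
\bibitem{KG02} J.~Kowalski-Glikman, Phys.\ Lett.\ B {\bf 547}, 291 (2002), arXiv:hep-th/0207279.
\bibitem{AKG} M.~Arzano and J.~Kowalski-Glikman, ``Kinematics of a relativistic particle with de Sitter momentum space,'' arXiv:1008.2962.
\bibitem{RL} G.~Amelino-Camelia, L.~Freidel, J.~Kowalski-Glikman and L.~Smolin, Phys.\ Rev.\ D {\bf 84}, 084010 (2011), arXiv:1101.0931.
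\bibitem{GM} G.~Gubitosi and F.~Mercati, Class.\ Quant.\ Grav.\ {\bf 30}, 145002 (2013), arXiv:1106.5710.
\bibitem{KGR} J.~Kowalski-Glikman and G.~Rosati, ``Multi-particle systems in $\kappa$-Poincar\'e inspired by 2+1D gravity,'' arXiv:1412.0493.
\bibitem{AKG22} M.~Arzano and J.~Kowalski-Glikman, ``A group theoretic description of the $\kappa$-Poincar\'e Hopf algebra,'' arXiv:2204.09394.
\bibitem{SMF} A.~Shabir, F.~Marino and M.~Faizal, ``One-particle equivalence of Lorentz-violating and Lorentz-deformed theories,'' arXiv:2611.09986.
\bibitem{KG04} J.~Kowalski-Glikman, Lect.\ Notes Phys.\ {\bf 669}, 131 (2005), arXiv:hep-th/0405273.
\bibitem{CCMM} J.~M.~Carmona, J.~L.~Cort\'es, D.~Maz\'on and F.~Mercati, Phys.\ Rev.\ D {\bf 84}, 085010 (2011), arXiv:1107.0939.
\bibitem{AC} G.~Amelino-Camelia, Phys.\ Rev.\ D {\bf 85}, 084034 (2012), arXiv:1110.5081.
\bibitem{CCRR} J.~M.~Carmona, J.~L.~Cort\'es, J.~J.~Relancio and M.~A.~Reyes, ``A new perspective on Doubly Special Relativity,'' arXiv:2301.08070.
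\bibitem{GH} G.~Gubitosi and S.~Heefer, Phys.\ Rev.\ D {\bf 99}, 086019 (2019), arXiv:1903.04593.
\bibitem{FM} G.~Fabiano and F.~Mercati, ``Multiparticle states in braided lightlike $\kappa$-Minkowski noncommutative QFT,'' arXiv:2310.15063.
\bibitem{YZ1} C.~A.~S.~Young and R.~Zegers, ``Covariant particle statistics and intertwiners of the $\kappa$-deformed Poincar\'e algebra,'' arXiv:0711.2206.
\bibitem{YZ2} C.~A.~S.~Young and R.~Zegers, ``On $\kappa$-deformation and triangular quasibialgebra structure,'' arXiv:0807.2745.
\bibitem{HM} K.~Hersent and F.~Mercati, ``UV/IR mixing as an artifact of non-covariant quantisation,'' arXiv:2606.17964.
\bibitem{FNW} M.~Fannes, B.~Nachtergaele and R.~F.~Werner, ``Quantum spin chains with quantum group symmetry,'' arXiv:cond-mat/9504002.
\bibitem{Zak} S.~Zakrzewski, ``Gauge transformations and quasitriangularity,'' arXiv:q-alg/9607029.
\bibitem{DR} S.~Doplicher and J.~E.~Roberts, Commun.\ Math.\ Phys.\ {\bf 131}, 51 (1990).
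\bibitem{KMT} M.~Kapovich, J.~J.~Millson and T.~Treloar, ``The symplectic geometry of polygons in hyperbolic 3-space,'' Asian J.\ Math.\ {\bf 4}, 123 (2000).
\bibitem{Stachura} P.~Stachura, ``Double Lie algebras and Manin triples,'' arXiv:q-alg/9712040.
\bibitem{Goldman} W.~M.~Goldman, Invent.\ Math.\ {\bf 85}, 263 (1986).
\end{thebibliography}

\end{document}
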